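\documentclass[twoside,final]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\pa}{\partial}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Local smoothing without symmetry]{Sharp local smoothing for the
Schr\"odinger equation on surfaces with finitely many closed geodesics}
\author{Claude}
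\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local smoothing exponent of every asymptotically conic
surface that has only finitely many closed geodesics. No symmetry,
curvature condition or assumption on the other geodesics is imposed. If
the largest order of degeneracy of a closed geodesic is $n\geq3$, the
gain is exactly $2/(n+2)$ derivatives. For finite $n$ we also obtain
the sharp high energy bound $\lambda^{-4/(n+2)}$ for the weighted
resolvent.
\end{abstract}

\maketitle

\section{Introduction}

Solutions of the Schr\"odinger equation on Euclidean space are, locally
in space and in $L^2$ in time, half a derivative smoother than their
initial data \cite{CS,Sj,Ve}. On a noncompact manifold the gain depends
on the geodesic flow. Doi \cite{Doi} showed that a trapped geodesic
rules out the full half derivative. If the trapped set is hyperbolic
and thin enough, arbitrarily little is lost \cite{Bu,C1,NZ,Da}, whereas
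a stable closed geodesic carries quasimodes that destroy the effect.

Intermediate losses were discovered by Christianson and Wunsch
\cite{CW}. For the metric $dx^2+(1+x^{2m})^{1/m}d\theta^2$ on the
cylinder, $m\geq2$, they proved that the sharp gain is $1/(m+1)$
derivatives. Christianson and Metcalfe \cite{CMe} found the sharp gain
$2/(2m+3)$ for a surface of revolution whose profile has an inflection
point of order $2m+1$. The theory has since been extended to other
warped and multiply warped products \cite{C2,CN}. All of these results
rest on separation of variables. The closest result we know without
symmetry is due to Christianson and Muckerman \cite{CMu}. They treat
small conformal perturbations of the metric of \cite{CW}, with
derivatives vanishing to high order on the closed geodesic, and obtain
a gain of $1/(m+1)-\epsilon$.

In this paper we find the exact gain for all asymptotically conic
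surfaces with finitely many closed geodesics. It turns out that the
exponents of \cite{CW,CMe} are the only intermediate ones that occur.

Let $(X,g)$ be a smooth, connected, oriented surface without boundary.
We assume that it is \emph{asymptotically conic}: outside a compact set
it is a nonempty finite union of ends $(r_0,\infty)\times\RR/L_i\ZZ$ on
which
\[
g=dr^2+A(r,\theta)^2d\theta^2,\qquad
|\pa_r^j\pa_\theta^l(A/r-1)|\leq C_{jl}\,r^{-\epsilon_0-j}
\]
for some $\epsilon_0>0$. We extend $\ang r$ to a smooth positive
function on $X$, put $P=-\Delta$, and write $H^s$ for the domain of
$(1+P)^{s/2}$. Closed geodesics are counted by their images.

Let $\gamma$ be a closed geodesic of length $L$, traversed once. A
\emph{collar} of $\gamma$ is a smooth immersion
$(-x_0,x_0)_x\times(\RR/L\ZZ)_\theta\to X$ that restricts to $\gamma$
at $x=0$. Its \emph{leaves} are the closed curves $\gamma_x$ on which
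$x$ is constant, and $k(x,\theta)$ denotes their geodesic curvature.
The \emph{order} of $\gamma$ is
\[
n(\gamma)=\sup\{n\in\NN:\ k=O(|x|^{n-1})\text{ for some collar}\}
\in\{2,3,\dots,\infty\}.
\]
Lemma \ref{L:collar} shows how to compute it.

\begin{theorem}[Local Smoothing]\label{T:smoothing}
Suppose that $X$ has finitely many closed geodesics, and at least one.
Let $n$ be the largest of their orders, and let $u$ solve
\[
\begin{cases}(D_t-\Delta)u=0\ \text{ in }\RR\times X,\\
u|_{t=0}=u_0.\end{cases}
\]
If $3\leq n\leq\infty$, then for every $s>1/2$ and $0<T<\infty$,
\begin{equation}\label{E:main}
\int_0^T\|\ang r^{-s}u\|_{H^1}^2\,dt\leq C\|u_0\|_{H^{n/(n+2)}}^2 .
\end{equation}
The exponent $n/(n+2)$, read as $1$ when $n=\infty$, cannot be lowered.
If $n=2$, the estimate holds with any exponent greater than $1/2$.
\end{theorem}

\begin{remark}
On a surface of revolution $dx^2+A(x)^2d\theta^2$, the order of a
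geodesic $\{x=x_*\}$ is the order of vanishing of $A-A(x_*)$, so we
recover the exponents of \cite{CW,CMe}. (Those papers state their
estimates anisotropically, using the rotation; compare Remark
\ref{R:transverse}.) Any metric $a^2dx^2+b^2d\theta^2$ on the cylinder
for which $\pa_xb$ is $x^{2m-1}$ times a smooth positive function has
exactly one closed geodesic, of order $2m$. This covers the metrics of
\cite{CMu}, and Theorem \ref{T:smoothing} removes the $\epsilon$ from
that result. Remark \ref{R:examples} gives further examples, and Remark
\ref{R:nonorientable} removes the assumption of orientability.
\end{remark}

Theorem \ref{T:smoothing} comes with a resolvent estimate. For real
$\eta\neq0$, write $R(\lambda,\eta)=(P-\lambda^2-i\eta)^{-1}$.

\begin{theorem}\label{T:resolvent}
Let $X$, $n$ and $s$ be as in Theorem \ref{T:smoothing}, and let
$\epsilon>0$. Uniformly for large $\lambda$ and $0<|\eta|\leq1$,
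\[
\|\ang r^{-s}R(\lambda,\eta)\ang r^{-s}\|_{L^2\to L^2}\leq C
\begin{cases}
\lambda^{-1+\epsilon},&n=2,\\
\lambda^{-4/(n+2)},&3\leq n<\infty,\\
\lambda,&n=\infty.
\end{cases}
\]
For $3\leq n<\infty$ the bound is attained, up to a constant, along a
sequence $\lambda\to\infty$. For $n=\infty$ no bound by a negative
power of $\lambda$ holds.
\end{theorem}

\begin{remark}
When $n=2$ there is a single closed geodesic and it is hyperbolic. The
loss is then known to be logarithmic \cite{C1,Da,BBR}, and we claim
nothing new. When $n=\infty$, estimate \eqref{E:main} is just
conservation of energy, and the content of Theorem \ref{T:smoothing} is
its sharpness. In that case we do not determine subpolynomial gains,
nor the true size of the resolvent, which is $O(\lambda^\epsilon)$ for
the $0$-Gevrey warped products of \cite{C2}. We prove no smoothing
estimate for surfaces with infinitely many closed geodesics. There the
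order alone cannot decide the matter, since a stable closed geodesic
may have order $2$.
\end{remark}

The proof has a geometric part and an analytic part. In Section
\ref{S:geometry} we sweep out $X$ by convex curves, using curve
shortening as Betel\'u, Gulliver and Littman \cite{BGL} did for
surfaces without closed geodesics. We carry the sweep across degenerate
geodesics, and an argument of Bangert \cite{Ba} shows that it exhausts
$X$. In Section \ref{S:commutators} a change of unknown near each
closed geodesic makes the coefficient of $D_\theta^2$ constant. This
replaces separation of variables, and it lets us use the
one-dimensional commutants of \cite{CW,CMe} for all $\theta$ at once.
Sections \ref{S:quasimodes} and \ref{S:resolvent} prove sharpness.

\section{Convex foliations}\label{S:geometry}

\subsection{Collars}
Given a collar, we pull back the metric, shrink $x_0$, and
reparametrize the leaves so that $\theta$ is constant along their
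orthogonal trajectories. Then
\begin{equation}\label{E:collar}
g=a^2dx^2+b^2d\theta^2,\qquad b(0,\theta)=1,\qquad k=\frac{\pa_xb}{ab}.
\end{equation}
Our sign convention is that a curve with $k>0$ lengthens when pushed
along its chosen normal. In a collar this normal points towards
increasing $x$. We will use the \emph{comparison principle}: the
curvature of a graph $x=f(\theta)$ is at least $k$ at a maximum point
of $f$, and at most $k$ at a minimum point.

Let $K$ be the Gaussian curvature. Let $\mu$ be the lowest eigenvalue
of $J=-\pa_\theta^2-K(\gamma(\theta))$ on $\RR/L\ZZ$. It is simple and
has an eigenfunction $\psi>0$.

\begin{lemma}\label{L:collar}
Every closed geodesic $\gamma$ has a collar in which
$k=\kappa(x)\omega(x,\theta)$, with $\kappa$ smooth and $\omega$ smooth
and positive. If $\mu\neq0$ we may take $\kappa=\mu x$, and if $\mu=0$
we may take $\omega=1$. In any collar with such a factorization,
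$\kappa$ vanishes at $0$ to order exactly $n(\gamma)-1$.
\end{lemma}

\begin{proof}
In Fermi coordinates $(z,\theta)$, let $\cK(\varphi)$ be the curvature
of the graph $z=\varphi(\theta)$. Then $\cK(0)=0$ and $d\cK(0)=J$. If
$\mu\neq0$, take the leaves $z=x\psi$, for which $k=x(\mu\psi+O(x))$.

If $\mu=0$, we use a standard construction of constant curvature
foliations (see, for example, \cite{BBN}). The map
\[
(\varphi,\kappa)\mapsto
\Big(\cK(\varphi)-\kappa,\ \int\varphi\psi\,d\theta\Big),\qquad
C^{2,1/2}\times\RR\to C^{0,1/2}\times\RR,
\]
has a differential at $0$ that is Fredholm of index zero. It is
injective, since $J\varphi=\kappa$ forces $\kappa\int\psi=0$, and then
$\varphi\in\RR\psi$. Let $(\varphi_x,\kappa(x))$ be the local preimage
of $(0,x\int\psi^2)$. Then $\varphi_x$ is smooth in $(x,\theta)$ and
$\pa_x\varphi_x|_{x=0}=\psi>0$, so the graphs of the $\varphi_x$ form
the required collar.

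For the last assertion, let $\kappa$ vanish to order $p$. Clearly
$n(\gamma)\geq p+1$. Suppose $p<\infty$. The leaf of any other collar
at a small parameter $x'\neq0$ is a graph $x=f(\theta)$, where $f$ has
constant sign and $|f|\asymp|x'|$. Apply the comparison principle at a
maximum of $f$ if $\kappa(f)>0$, and at a minimum if $\kappa(f)<0$. It
gives a point where the curvature is at least $c|x'|^p$ in absolute
value. Hence $n(\gamma)\leq p+1$.
\end{proof}

From now until the end of Section \ref{S:commutators}, $X$ has finitely
many closed geodesics, and we use the collars just constructed. Each
zero of $\kappa$ gives a closed geodesic, so we may assume $\kappa\neq0$
for $0<|x|<x_0$. We call $\gamma$ a \emph{neck} if $x\kappa(x)>0$ there,
a \emph{bulge} if $x\kappa(x)<0$, and an \emph{inflection} if $\kappa$
has the same sign on both sides. The length $L(x)$ of $\gamma_x$ has
derivative $\int kab\,d\theta$, which has the sign of $\kappa(x)$.

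\begin{remark}\label{R:examples}
If $g$ is real analytic near $\gamma$, then so is $\kappa$. Thus every
analytic surface in Theorem \ref{T:smoothing} has $n<\infty$ and gains
a positive number of derivatives.

For another class of examples, let $X$ be an asymptotically conic
cylinder with $K\leq0$. Suppose that
$K=z^{n-2}K_0(\theta)+O(z^{n-1})$ along a closed geodesic, with
$n\geq3$ and $K_0\not\equiv0$. By the flat strip theorem there is no
other closed geodesic. Here $\psi=1$, and the Gauss--Bonnet formula
gives $(n-1)L\kappa(x)=-x^{n-1}\int K_0\,d\theta+O(x^n)$. So the order
is $n$, even if $K_0$ vanishes on part of the geodesic.
\end{remark}

The next fact is in essence due to Bangert \cite{Ba}; see also
\cite{BK,AS}. We prove the form we need in the Appendix.

\begin{proposition}\label{P:necks}
No neck is contractible, and no two distinct necks are freely
homotopic.
\end{proposition}

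\subsection{A global vector field}
In proving our estimates we may assume $1/2<s\leq1$. Put
$w=\ang r^{-s}$. For a vector field $Z$, let $S_Z$ be half the Lie
derivative of $g$ along $Z$. If $g=a^2dx^2+b^2d\theta^2$ and
$Z=\phi(x)\pa_x$, then
\begin{equation}\label{E:SZ}
S_Z=\Big(\phi'+\phi\frac{\pa_xa}{a}\Big)a^2dx^2
+\phi\frac{\pa_xb}{b}\,b^2d\theta^2 .
\end{equation}
Fix $r_1$ so that $\pa_rA/A\geq1/(2r)$ for $r\geq r_1$. Let
$Z_\infty=\phi_\infty(r)\pa_r$, where $\phi_\infty$ vanishes for
$r\leq r_1$, has positive derivative for $r>r_1$, and satisfies
$\phi_\infty'=r^{-2s}$ for $r\geq r_1+1$. Then $Z_\infty$ is bounded,
and for $r\geq r_1+1$,
\[
S_{Z_\infty}\geq cw^2g,\qquad \Delta\dv Z_\infty=O(r^{-3}).
\]
Let $\cC$ be the convex cone of smooth vector fields $Z$ that satisfy
$S_Z\geq0$ on $X$ and equal a nonnegative multiple of $Z_\infty$
outside a compact set.

\begin{proposition}\label{P:field}
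The closed geodesics of $X$ are simple and pairwise disjoint. At most
one is a neck, and the others are inflections. Let $\Gamma$ be their
union. For every neighbourhood of $\Gamma$ there is $Z\in\cC$ with
$S_Z\geq cw^2g$ outside that neighbourhood and $S_Z\geq c\,dx^2$ near
each closed geodesic.
\end{proposition}

\begin{proof}
First, $X$ is a plane or a cylinder. Indeed, the retraction of the ends
onto $\{r=r_1\}$ does not increase length, so every nontrivial free
homotopy class contains a closed geodesic. If the free group $\pi_1(X)$
had rank at least two, this would give infinitely many.

Let $U$ be the open set of points at which $S_Z$ is positive definite
for some $Z\in\cC$. It contains $\{r>r_1\}$. It meets no closed
geodesic, because along a geodesic
$\frac d{dt}g(Z,\dot\gamma)=S_Z(\dot\gamma,\dot\gamma)\geq0$. On any
compact subset of $U$, some element of $\cC$ has $S_Z$ as large as we
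like. This gives a correction principle:
\begin{itemize}
\item[$(*)$] If $Z'$ has compact support and $S_{Z'}\geq0$ outside a
compact subset of $U$, then some $Z\in\cC$ has $S_Z\geq S_{Z'}$.
\end{itemize}
Now consider an embedded annulus $\{0\leq x\leq1\}$ on which
$g=a^2dx^2+b^2d\theta^2$ and $\pa_xb\geq0$, and suppose that
$\{x=1\}\subset U$. Let $Z'=\chi(x)e^{-C/x}\pa_x$, extended by zero,
where $C>\sup|\pa_xa/a|$ and $\chi$ drops from $1$ to $0$ in a
neighbourhood of $\{x=1\}$ contained in $U$. By \eqref{E:SZ} and $(*)$:
\begin{itemize}
\item[$(**)$] Every point of the annulus with $x>0$ and $\pa_xb>0$ lies
in $U$. Near any point with $x>0$, some $Z\in\cC$ has $S_Z\geq c\,dx^2$.
\end{itemize}

Fix an end, and let $c_0$ be the circle $r=r_1+1$, with normal $\nu$
pointing towards that end. Evolve it by curve shortening,
$\pa_tc=-k\nu$. Since $\pa_tk=\pa_l^2k+(k^2+K)k$, where $l$ is
arclength, the curvature stays positive. The large circles are
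barriers, so $c_t$ stays in a compact set. Grayson's theorem
\cite[Theorem 0.1]{Gr} states that $c_t$ stays embedded and either
shrinks to a point in finite time, or exists for all time with
curvature tending to zero in $C^\infty$. In the second case a sequence
$c_{t_i}$ converges smoothly to a closed geodesic $\gamma$. This
geodesic is simple and is traversed once, being a limit of embedded
curves on an oriented surface.

Each $c_t$ separates $X$ and moves strictly away from the chosen end.
The curves $c_t$ are therefore disjoint and foliate the region they
sweep. By $(**)$ that region lies in $U$.

If $c_t$ shrinks to a point $p$, the curves sweep out the rest of $X$
except for $p$. Applying $(*)$ to a cutoff of
$\nabla\operatorname{dist}(p,\cdot)^2$ shows that $p\in U$ as well.

Otherwise the $c_{t_i}$ are graphs over $\gamma$ lying on one side of
it, say in $\{x>0\}$, with $\nu$ pointing towards increasing $x$. The
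comparison principle at a minimum of $x$ on $c_{t_i}$ shows that
$\kappa>0$ for $x>0$. Thus $\gamma$ is a neck or an inflection, and the
leaves $\gamma_x$ with $x>0$ small lie in $U$. If $\gamma$ is an
inflection, then $(**)$, applied in its collar, shows that the leaves
with $x<0$ small also lie in $U$. These leaves have $k>0$, and we
restart the flow from one of them. Each restart passes a new closed
geodesic, so the process ends, either at a point or at a neck.

On the plane it ends at a point, by Proposition \ref{P:necks}. On the
cylinder the curves are not contractible, so it ends at a neck. By
Proposition \ref{P:necks}, the process started from the other end stops
at the same neck. In both cases $U$ contains everything except the
geodesics we have met, so these are all the closed geodesics, and
$U=X\setminus\Gamma$.

The lower bound by $cw^2g$ now follows by compactness, after adding
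$Z_\infty$. The bound by $c\,dx^2$ follows from $(**)$ at an
inflection, and from $(*)$ applied to a cutoff of $x\pa_x$ at a neck.
We add the finitely many fields so obtained.
\end{proof}

\section{Positive commutators}\label{S:commutators}

\subsection{From the resolvent to local smoothing}
For $3\leq n<\infty$ put $\sigma=2/(n+2)$. For $n=2$ let $\sigma$ be
any number in $(0,1/2)$. The main estimate of the paper is the
following.

\begin{proposition}\label{P:resolvent}
If $n<\infty$, then
$\|wR(\lambda,\eta)w\|_{L^2\to L^2}\leq C\lambda^{-2\sigma}$ for large
$\lambda$ and $0<|\eta|\leq1$.
\end{proposition}

We first deduce the estimates in Theorem \ref{T:smoothing}. For $\tau$
real, $\varphi$ real and bounded with bounded gradient, and $v\in H^2$,
integration by parts gives
\begin{equation}\label{E:IMS}
\|\nabla(\varphi v)\|^2-\tau\|\varphi v\|^2
=\re\ang{(P-\tau)v,\varphi^2v}+\|\,|\nabla\varphi|\,v\|^2 .
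\end{equation}
Let $R=(P-\tau-i)^{-1}$. Proposition \ref{P:resolvent} for large
positive $\tau$, and the spectral theorem for the remaining $\tau$,
give $\|wRw\|\leq C\ang\tau^{-\sigma}$. Since $RR^*=(R-R^*)/2i$, it
follows that $\|wR\|^2\leq C\ang\tau^{-\sigma}$. Using \eqref{E:IMS}
with $\varphi=w$, we obtain
\[
\|wv\|_{H^1}^2\leq C\ang\tau^{1-\sigma}\|(P-\tau-i)v\|^2 .
\]
Take $\zeta\in C_c^\infty(\RR)$ equal to $1$ on $[0,T]$, and apply this
to
\[
v=\int e^{it\tau}\zeta(t)u(t)\,dt=\hat\zeta(P-\tau)u_0 .
\]
By Plancherel's theorem and the spectral theorem,
\[
\int_0^T\|wu\|_{H^1}^2dt\leq C\int\ang\tau^{1-\sigma}
\|\ang{P-\tau}\hat\zeta(P-\tau)u_0\|^2d\tau
\leq C\|u_0\|_{H^{1-\sigma}}^2 .
\]
This is the required estimate for $n<\infty$. For $n=\infty$ it follows
from conservation of the $H^1$ norm.

\subsection{Proof of Proposition \ref{P:resolvent}}
The plan is to control the solution away from $\Gamma$ by the vector
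field of Proposition \ref{P:field}, and near $\Gamma$ by a bounded
commutant acting in $x$ alone. The first estimate is just strong enough
to absorb the cutoff errors in the second.

Let $u=R(\lambda,\eta)f$, and write
\[
F=\|w^{-1}f\|,\qquad N=\|wu\|,\qquad \mathcal E=\lambda FN+N^2 .
\]
We must show that $N\leq C\lambda^{-2\sigma}F$. As $2\sigma<1$, we may
assume $F\leq\lambda N$. Then \eqref{E:IMS} gives
$\|w\nabla u\|\leq C\lambda N$.

\medskip
\noindent{\bf Step 1: The estimate away from the closed geodesics.}

For $Z\in\cC$, the operator $B=Z+\frac12\dv Z$ is skew-symmetric, and
\begin{equation}\label{E:Morawetz}
\re\ang{Pu,Bu}=\int_X S_Z(\nabla u,\nabla\bar u)
-\frac14\int_X(\Delta\dv Z)|u|^2 .
\end{equation}
The last term is $O(N^2)$. On the left we substitute
$Pu=(\lambda^2+i\eta)u+f$. The term with $\lambda^2$ contributes
nothing, and $|\ang{f,Bu}|\leq C\lambda FN$. The imaginary and real
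parts of $\ang{f,u}$ give
\[
|\eta|\,\|u\|^2\leq FN,\qquad |\eta|\,\|\nabla u\|^2\leq2\lambda^2FN,
\]
so $|\eta\ang{u,Bu}|\leq C\lambda FN$ too. Therefore
\begin{equation}\label{E:SZbound}
\int_XS_Z(\nabla u,\nabla\bar u)\leq C\mathcal E .
\end{equation}
Let $\chi_1$ be any smooth function vanishing near $\Gamma$ and equal
to $1$ outside a compact set. By Proposition \ref{P:field},
\eqref{E:SZbound} and \eqref{E:IMS} with $\varphi=\chi_1w$,
\begin{equation}\label{E:away}
\|\chi_1w\nabla u\|^2+\lambda^2\|\chi_1wu\|^2\leq C\mathcal E .
\end{equation}
This step has not used $n<\infty$.

\medskip
\noindent{\bf Step 2: A change of unknown.}

In any collar \eqref{E:collar} we have
\[
ab\,(P-\lambda^2)=D_x\frac baD_x+D_\theta\frac abD_\theta-\lambda^2ab .
\]
Put $\rho=(b/a)^{1/2}$ and $\alpha=b^2/a^2$. Multiplying on both sides
by $\rho$ gives
\begin{equation}\label{E:Q}
Q:=\rho\,ab\,(P-\lambda^2)\,\rho=D_\theta^2+Q_\theta,\qquad
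Q_\theta=D_x\alpha D_x-\lambda^2b^2+V,
\end{equation}
where $V(x,\theta)$ is smooth, real and independent of $\lambda$. All
the dependence on $\theta$ is now in the coefficients of the ordinary
differential operators $Q_\theta$. One commutant works for all of them,
as the following lemma shows. We prove it in the next subsection.

\begin{lemma}\label{L:commutant}
Let $\gamma$ be a neck or an inflection of finite order $n$, with
$\sigma$ as above. If $x_0$ is small enough, then for large $\lambda$
there is a self-adjoint operator $G$ on $L^2(\RR_x)$, independent of
$\theta$, with the following properties.
\begin{enumerate}
\item[(i)] $\|G\|\leq C$, and
$\|\mathbf 1_IG\mathbf 1_{I'}\|=O(\lambda^{-\infty})$ for fixed sets
$I,I'$ at positive distance from each other.
\item[(ii)] For all $\theta$ and all $v\in H^2(\RR)$ supported in
$(-x_0,x_0)$,
\[
\im\ang{Q_\theta v,Gv}\geq c\lambda^{2\sigma}\|v\|^2 .
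\]
\end{enumerate}
\end{lemma}

\noindent{\bf Step 3: The estimate near the closed geodesics.}

Every closed geodesic has order at most $n$, so Lemma \ref{L:commutant}
applies to each of them with an exponent at least $\sigma$. Fix one.
Take $\chi\in C_c^\infty(-x_0,x_0)$ equal to $1$ near $0$, and put
$v=\rho^{-1}\chi u$. In $L^2(dx\,d\theta)$ we have
$\im\ang{D_\theta^2v,Gv}=0$, because $G$ is self-adjoint and commutes
with $D_\theta$. Integrating (ii) in $\theta$ therefore gives
\[
c\lambda^{2\sigma}\|\chi u\|^2\leq|\ang{Qv,Gv}|,\qquad
Qv=\rho\,ab\,\big(\chi f+i\eta\chi u+[P,\chi]u\big).
\]
The first two terms of $Qv$ contribute $O(FN+N^2)$. For the third,
choose $\chi_1=1$ near $\supp\chi'$. By \eqref{E:away} and (i),
\[
\|[P,\chi]u\|\leq C\mathcal E^{1/2},\qquad
\|\mathbf 1_{\supp\chi'}Gv\|\leq C\|\chi_1wu\|+C\lambda^{-1}N
\leq C\lambda^{-1}\mathcal E^{1/2}.
\]
So the third term contributes $O(\lambda^{-1}\mathcal E)=O(FN+N^2)$ as
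well. We sum over the closed geodesics and use \eqref{E:away} on the
rest of $X$. The result is
\[
\lambda^{2\sigma}N^2\leq C(FN+N^2),
\]
and hence $N\leq C\lambda^{-2\sigma}F$ for large $\lambda$.\qed

\begin{remark}\label{R:transverse}
For a solution of the Schr\"odinger equation we have
$\frac d{dt}\ang{u,Bu}=-2i\re\ang{Pu,Bu}$, and $B$ maps $H^{1/2}$ to
$H^{-1/2}$. So \eqref{E:Morawetz} gives
\[
\int_0^T\!\!\int_XS_Z(\nabla u,\nabla\bar u)\,dt\leq
C\|u_0\|_{H^{1/2}}^2 .
\]
By Proposition \ref{P:field}, there is no loss away from $\Gamma$, and
none for $\pa_xu$ near $\Gamma$. As in \cite{CW}, only the derivative
along the closed geodesics suffers.
\end{remark}

\subsection{Proof of Lemma \ref{L:commutant}}
The commutant, and the use of an auxiliary parameter $h$ that is fixed
at the end, come from \cite{CW} for even $n$ and from \cite{CMe} for
odd $n$. We add a term to the commutant to absorb the variable
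coefficient $\alpha$.

Reversing $x$ if necessary, we have $\pa_x(b^2)=x^{n-1}\beta$ with
$\beta$ smooth and positive. We extend $\alpha$ and $\beta$ from
$|x|\leq x_0$ to $\RR$ by composing them with a smooth function of $x$
that is the identity on $[-x_0,x_0]$, has derivative in $[0,1]$, and is
locally constant for $|x|\geq2x_0$. Then $\inf\alpha>0$ and
$\sup|\alpha'|$ are controlled independently of $x_0$. Here and below
primes on $\alpha$ denote $x$ derivatives, and all estimates are
uniform in $\theta$.

Let $h>0$ be small, and rescale by
\[
x=\ell y,\qquad \ell=(\lambda h)^{-2/(n+2)} .
\]
We take $\lambda$ so large that $\ell\leq x_0$. Let $p^w$ denote the
$h$-Weyl quantization of $p(y,\xi)$. Since
$\lambda^2\ell^n=(\ell h)^{-2}$, on functions supported in the collar
\begin{equation}\label{E:rescale}
Q_\theta=(\ell h)^{-2}q^w-\lambda^2+\widetilde V,\qquad
q=\alpha(\ell y)\xi^2-\int_0^yt^{n-1}\beta(\ell t)\,dt,
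\end{equation}
where $\widetilde V$ is a bounded function.

Fix $0<\delta\leq1/3$, and define
\[
\Lambda(t)=\int_0^t\ang\tau^{-1-\delta}d\tau,\qquad
\phi(y)=\Lambda(y)+\Lambda(\ell y/x_0)+
\begin{cases}0,&n\text{ even},\\3\Lambda(\infty),&n\text{ odd}.\end{cases}
\]
On the support of $\alpha'(\ell y)$ we have $\phi'\geq\ell/(5x_0)$, and
$|\phi|\leq5\Lambda(\infty)$ everywhere. We can therefore fix $x_0$ so
small that
\begin{equation}\label{E:absorb}
\ell\,|\alpha'(\ell y)\phi(y)|\leq\alpha(\ell y)\phi'(y).
\end{equation}
Our commutant is $G=(\phi(y)\Lambda(\xi))^w$.

We work in the classes $S(M)$ defined by
$|\pa_y^i\pa_\xi^jp|\leq C_{ij}M\ang y^{-i}\ang\xi^{-j}$; see
\cite[\S\S18.4--18.6]{Ho} and \cite[Chapter 2]{Le}. Each term in the
expansion of a product gains a factor $h\ang y^{-1}\ang\xi^{-1}$. The
term of order $h$ in a square vanishes, as does the term of order $h^2$
in a commutator. We take
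\[
M=\ang\xi\phi'(y)+\ang y^{n-1}\Lambda'(\xi),\qquad
\|v\|_M=\|(M^{1/2})^wv\| .
\]
This weight is admissible uniformly in $\ell$. For small $h$, symbols
in $S(M^{1/2})$ give operators bounded from $\|\cdot\|_M$ to $L^2$.
Real symbols $p\in S(M)$ give quadratic forms bounded by
$C\|v\|_M^2$. If in addition $p\geq cM$, the form is at least
$c'\|v\|_M^2$, by G\aa rding's inequality. Until $h$ is fixed,
constants are independent of both $h$ and $\ell$.

Uniformly in $\ell$, we have $\phi\Lambda\in S(1)$ and
$q\in S(\ang\xi^2)+S(\ang y^n)$. In particular $G$ is bounded. Also
\begin{equation}\label{E:comm}
\frac ih[q^w,G]=e^w+h^2e_0^w,\qquad e=\{q,\phi\Lambda\},
\end{equation}
where
\[
e_0\in S\big(\ang y^{-3}\ang\xi^{-1}+\ang y^{n-3}\ang\xi^{-3}\big)
\subset S(M).
\]
With $d=\lfloor n/2\rfloor$, we compute $e=\xi^2e_1+y^{2d}e_2$, where
\[
e_1=2\alpha\phi'\,\frac{\Lambda(\xi)}\xi-\ell\alpha'\phi\,\Lambda'(\xi),
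\qquad e_2=\beta\,y^{n-1-2d}\phi\,\Lambda'(\xi).
\]
By \eqref{E:absorb} and the inequality $\Lambda'\leq\Lambda/\xi$, the
symbol $e_1$ is positive and elliptic in $S(\phi'\ang\xi^{-1})$. The
symbol $e_2$ is positive and elliptic in $S(\ang y^{n-1-2d}\Lambda')$,
because $\phi/y\asymp\ang y^{-1}$ for even $n$ and $\phi\asymp1$ for
odd $n$. Hence $p_1=\xi e_1^{1/2}$ and $p_2=y^de_2^{1/2}$ belong to
$S(M^{1/2})$, and for $v\in C_c^\infty(\RR)$,
\begin{equation}\label{E:squares}
\ang{e^wv,v}=\mathcal R+O(h^2)\|v\|_M^2,\qquad
\mathcal R=\|p_1^wv\|^2+\|p_2^wv\|^2 .
\end{equation}

Take a real $\chi_0\in C_c^\infty(\RR^2)$ equal to $1$ on $[-1,1]^2$.
Then $e+\chi_0^2\geq cM$. Indeed, where $|y|,|\xi|\geq1$ the two terms
of $e$ are comparable to the two terms of $M$. Where
$|y|\leq1\leq|\xi|$, both $e$ and $M$ are comparable to $\ang\xi$.
Where $|\xi|\leq1\leq|y|$, both are comparable to $\ang y^{n-1}$. So
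for small $h$, G\aa rding's inequality gives
\begin{equation}\label{E:Garding}
\|v\|_M^2\leq C\mathcal R+C\|\chi_0^wv\|^2 .
\end{equation}
To estimate the last term, note that
\[
hD_y\,\chi_0^w=(\chi_0e_1^{-1/2})^wp_1^w,\qquad
y^d\chi_0^w=(\chi_0e_2^{-1/2})^wp_2^w,
\]
modulo operators with symbols in $hS(M^{1/2})$. The operator
$D_y^2+y^{2d}$ has a positive lowest eigenvalue, so by scaling
$h^2D_y^2+y^{2d}\geq ch^{2d/(d+1)}$. Applying this to $\chi_0^wv$ gives
\[
h^{2d/(d+1)}\|\chi_0^wv\|^2\leq C\mathcal R+Ch^2\|v\|_M^2 .
\]
Since $2d/(d+1)<2$, this and \eqref{E:Garding} imply that
$\mathcal R\geq ch^{2d/(d+1)}\|v\|_M^2$ for small $h$. For the same
reason, $\mathcal R$ dominates the errors in \eqref{E:comm} and
\eqref{E:squares}. We now fix such an $h$. By \eqref{E:rescale}, for
$v$ supported in the collar,
\begin{equation}\label{E:final}
2\im\ang{Q_\theta v,Gv}\geq c\,\ell^{-2}\|v\|_M^2-C\|v\|^2 .
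\end{equation}

It remains to bound $M$ from below. If $\ang\xi\geq\ang y^{1+\delta}$,
its first term is at least $1$. Otherwise its second term is at least
$\ang y^{n-1-(1+\delta)^2}$. For $n\geq3$ we get $M\geq1$, so
$\|v\|_M\geq c\|v\|$. As $\ell^{-2}\asymp\lambda^{2\sigma}$, (ii)
follows from \eqref{E:final} and density. For $n=2$ we get
$M\geq\ang y^{-3\delta}$. Since $|y|\leq x_0/\ell$ on $\supp v$, this
gives $\|v\|_M^2\geq c\ell^{3\delta}\|v\|^2$, and (ii) follows if
$\delta$ was chosen small enough.

Finally, in the variable $x$ the kernel of $G$ is
\[
\phi\Big(\frac{x+x'}{2\ell}\Big)\,\frac1{\ell h}\,
\check\Lambda\Big(\frac{x-x'}{\ell h}\Big).
\]
Because $\Lambda$ is a symbol, its inverse Fourier transform
$\check\Lambda$ decays rapidly away from the origin. Schur's test
completes the proof of (i).\qed

\section{Quasimodes}\label{S:quasimodes}

The operator \eqref{E:Q} also makes quasimodes easy to write down. As
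in \cite{CW}, they saturate the smoothing estimate on a time interval
that shrinks with the frequency. The next theorem does not require the
number of closed geodesics to be finite.

\begin{theorem}\label{T:sharp}
Let $\gamma$ be a simple closed geodesic of length $L$ on an
asymptotically conic surface. Let $n$ be an integer with
$2\leq n\leq n(\gamma)$, and put $\sigma=2/(n+2)$. For every large
$\lambda\in(2\pi/L)\NN$ there is $u_0\in C_c^\infty(X)$, supported
within distance $O(\lambda^{-\sigma})$ of $\gamma$, such that
\begin{equation}\label{E:quasimode}
\|u_0\|=1,\qquad\|(P-\lambda^2)u_0\|\leq C\lambda^{2\sigma},\qquad
\|u_0\|_{H^{p}}\leq C\lambda^{p}\quad(0\leq p\leq2).
\end{equation}
If $\chi\in C_c^\infty(X)$ equals $1$ near $\gamma$ and $c_1>0$ is
small enough, then
\[
\int_0^{c_1\lambda^{-2\sigma}}\|\chi e^{it\Delta}u_0\|_{H^1}^2\,dt
\geq c\lambda^{2(1-\sigma)} .
\]
\end{theorem}

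\begin{proof}
Choose an embedded collar with $k=O(|x|^{n-1})$. By \eqref{E:collar},
$b^2=1+O(|x|^n)$. Let $\zeta\in C_c^\infty(\RR)$ be even and not
identically zero, and put
\[
\ell=\lambda^{-\sigma},\qquad v=e^{i\lambda\theta}\zeta(x/\ell).
\]
By \eqref{E:Q}, $Qv=(D_x\alpha D_x+\lambda^2(1-b^2)+V)v$. Hence
\[
\|Qv\|\leq C(\ell^{-2}+\lambda^2\ell^n)\|v\|\leq
C\lambda^{2\sigma}\|v\| .
\]
Let $u_0$ be $\rho v$, normalized in $L^2(X)$. This gives the first two
statements in \eqref{E:quasimode}, and the third follows by
interpolation.

Let $u=e^{it\Delta}u_0$. By Duhamel's formula,
$\|u(t)-e^{-it\lambda^2}u_0\|\leq C|t|\lambda^{2\sigma}$. Thus
$|\ang{u(t),u_0}|\geq1/2$ for $0\leq t\leq c_1\lambda^{-2\sigma}$. For
such $t$, since $\chi=1$ near $\supp u_0$,
\[
C\lambda\|\nabla(\chi u)\|\geq|\ang{\nabla(\chi u),\nabla u_0}|
=|\ang{u,Pu_0}|\geq\tfrac12\lambda^2-C\lambda^{2\sigma}.
\]
So $\|\chi u(t)\|_{H^1}\geq c\lambda$, and we integrate in $t$.
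\end{proof}

In the setting of Theorem \ref{T:smoothing}, all closed geodesics are
simple by Proposition \ref{P:field}. Apply Theorem \ref{T:sharp} to one
of maximal order. If \eqref{E:main} holds with an exponent $p\in[0,1]$,
then $\lambda^{2(1-\sigma)}\leq C\lambda^{2p}$, so $p\geq n/(n+2)$.
When the maximal order is infinite, this holds for every finite $n$, so
$p\geq1$. The proof of Theorem \ref{T:smoothing} is complete.

\begin{remark}\label{R:nonorientable}
Theorems \ref{T:smoothing} and \ref{T:resolvent} hold for a
nonorientable $X$, with $n$ computed on its oriented double cover. The
upper bounds follow by lifting functions. For sharpness we need
quasimodes invariant under the deck transformation $\iota$. If
$\iota\gamma\neq\gamma$, these geodesics are disjoint and we use
$u_0+\iota^*u_0$. If $\iota\gamma=\gamma$, the collar constructed in
Lemma \ref{L:collar} is invariant by local uniqueness, with
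$\iota(x,\theta)=(-x,\theta+L/2)$. Then $u_0$ is itself invariant for
$\lambda\in(4\pi/L)\NN$.
\end{remark}

\section{Sharp resolvent estimates}\label{S:resolvent}

We finish the proof of Theorem \ref{T:resolvent}. The upper bounds for
$n<\infty$ are Proposition \ref{P:resolvent}.

For the lower bounds, let $u_0$ and $\sigma$ be as in Theorem
\ref{T:sharp}. We have $u_0=R(\lambda,\eta)(P-\lambda^2-i\eta)u_0$, and
$u_0$ is supported in a fixed compact set. So \eqref{E:quasimode} gives
\[
\|wR(\lambda,\eta)w\|\geq c\lambda^{-2\sigma},\qquad
\lambda\in(2\pi/L)\NN\text{ large},\quad 0<|\eta|\leq1 .
\]
This holds for any $s$, and it proves both sharpness statements.

It remains to prove the upper bound for $n=\infty$. We use the notation
of the proof of Proposition \ref{P:resolvent}, and again assume
$F\leq\lambda N$. By \eqref{E:SZbound} and Proposition \ref{P:field},
$\|\pa_xu\|^2\leq C\mathcal E$ on a fixed neighbourhood of $\Gamma$.
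For small $x_1$, the fundamental theorem of calculus gives, in each
collar,
\[
\|u\|^2_{L^2(|x|<x_1)}\leq Cx_1^2\|\pa_xu\|^2_{L^2(|x|<2x_1)}
+C\|u\|^2_{L^2(x_1<|x|<2x_1)} .
\]
Together with \eqref{E:away}, this yields
\[
N^2\leq(Cx_1^2+C_{x_1}\lambda^{-2})(\lambda FN+N^2).
\]
Taking $x_1$ small and then $\lambda$ large, we conclude that
$N\leq C\lambda F$.\qed

\appendix

\section{Iterates of closed geodesics}

Here we prove Proposition \ref{P:necks}, following the method of
\cite{Ba,BK}. Throughout, $X$ has finitely many closed geodesics.

Let $\cL$ be the complete Hilbert manifold of $H^1$ loops
$\RR/\ZZ\to X$, with the energy $E(c)=\int_0^1|\dot c|^2dt$; see
\cite{Kl}. Its critical points with $E>0$ form circles, namely the
shifts of the iterates $\gamma^j$ of the closed geodesics, with either
orientation. The Palais--Smale condition holds at positive levels. This
is standard for sequences of loops in a compact set. A loop of bounded
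energy far out in an end lies in a nearly Euclidean ball. Dilating it
there shows that $\|dE\|$ is bounded below if $E$ is.

\begin{lemma}\label{L:iterates}
Let $\gamma$ be a closed geodesic of length $L$, let $\Sigma_j$ be the
critical circle of $\gamma^j$, and put $E_j=j^2L^2$.
\begin{enumerate}
\item[(i)] If $\gamma$ is a neck, then $\Sigma_j$ has arbitrarily small
neighbourhoods on whose boundaries $\inf E>E_j$.
\item[(ii)] For every $\gamma$ and all large $j$, some neighbourhood of
$\Sigma_j$ meets at most one component of $\{E<E_j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shifts preserve each component of $\{E<E_j\}$, so it suffices to work
on a slice transverse to $\Sigma_j$ at $\gamma^j$. There the Hessian of
$E$ is positive definite on tangential variations. On normal variations
it is a positive multiple of the quadratic form of $J$ on $\RR/jL\ZZ$.
The lowest eigenvalue of this operator is $\mu$, and it is simple,
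because $\psi$ is positive.

If $\mu>0$, then $\gamma^j$ is a nondegenerate minimum on the slice,
and both claims follow.

If $\mu<0$, then $\gamma$ is a bulge. For large $j$ the index is at
least two, as one sees by multiplying $\psi$ by two slowly varying
cutoffs with disjoint supports. The splitting lemma of Gromoll and
Meyer \cite{GM} gives coordinates in which
\[
E=E_j+|v_+|^2-|v_-|^2+f(v_0),\qquad f(0)=0,\quad\dim v_-\geq2 .
\]
Restrict to $|v_\pm|\leq\epsilon$ and to a ball in $v_0$ on which
$|f|<\epsilon^2$. Every point can be moved, without increasing $E$,
into the set $\{v_+=0,\ |v_-|=\epsilon\}$. This set is connected and
lies in $\{E<E_j\}$, which proves (ii).

Suppose $\mu=0$, so that the leaves have constant curvature. For loops
near $\gamma^j$, lifted to the collar, consider the signed area
\[
\mathcal A(c)=\int_c\Big(\int_0^xab\,dx'\Big)d\theta .
\]
Its differential does not vanish on the normal variation $\psi$, which
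spans the kernel of the Hessian. So the Hessian is positive definite on
$\ker d\mathcal A$. A loop of constant speed and constant curvature is
critical for $E$ on its level set of $\mathcal A$. This applies to the
iterated leaves $\gamma_x^j$, suitably parametrized, and
$\mathcal A(\gamma_x^j)$ has nonzero derivative in $x$. The Morse lemma
with a parameter gives coordinates $(x,v)$ on the slice, with
$\gamma_x^j=(x,0)$, in which
\[
E=j^2L(x)^2+|v|^2 .
\]
This proves (i).

For (ii), fix a small $x_1>0$, independent of $j$. Recall that $L(x)$
is strictly monotone on each side of $0$. Hence every nearby loop with
$E<E_j$ is joined within $\{E<E_j\}$ to $\gamma_{x_1}^j$ or to
$\gamma_{-x_1}^j$. Both can occur only if $\gamma$ is a bulge. In that
case we join these two loops by Bangert's homotopy. It moves the $j$
turns across the collar one at a time, through the leaves $\gamma_x$,
keeping them attached by the arc $\{\theta=0\}$ traversed in both
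directions. All intermediate loops have length at most
\[
(j-1)\max\{L(x_1),L(-x_1)\}+L+C,
\]
with $C$ independent of $j$. This is less than $jL$ for large $j$.
Parametrized at constant speed, the loops form a path in $\{E<E_j\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:necks}]
Suppose that a neck $\gamma$ of length $L$ is freely homotopic to
$\gamma'$, where $\gamma'$ is either a constant loop or a different
neck of length at most $L$. For $p\in\NN$, let $m_p$ be the infimum of
$\max E$ over all paths in $\cL$ from $\gamma^p$ to $\gamma'^p$. By
Lemma \ref{L:iterates}(i), $m_p>p^2L^2$. So both endpoints lie in
$\{E<m_p\}$, and by the definition of $m_p$ they lie in different
components of this set.

There are finitely many critical circles at level $m_p$, and for large
$p$ all of them are high iterates. By Lemma \ref{L:iterates}(ii) they
have disjoint open neighbourhoods $\mathcal N_i$, each meeting at most
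one component of $\{E<m_p\}$. The deformation lemma
\cite[Chapter II, \S3]{St} pushes a path with $\max E$ close to $m_p$
into $\{E<m_p\}\cup\bigcup_i\mathcal N_i$, without moving its
endpoints. Let $O$ be the component of $\{E<m_p\}$ containing
$\gamma^p$, together with the $\mathcal N_i$ that meet it. Let $O'$ be
the union of the other components and the other $\mathcal N_i$. Then
$O$ and $O'$ are disjoint open sets that cover the path and separate
its endpoints, a contradiction.
\end{proof}

\end{document}
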